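\documentclass[aps,prd,amsmath,amssymb,floatfix]{revtex4}
\begin{document}

\title{Astrophysical constraints on the Field Correlator Method\\ for an arbitrary hadronic equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the mass and radius of one neutron star imply for quark matter when no model is chosen for the hadronic phase. We prove that, above an explicit baryon density $\rho$, the energy density of any cold phase obeys $\epsilon\ge\mu_*\rho-P_*$. Here $\mu_*$ and $P_*$ are the central chemical potential and pressure of the uniform star with the same mass and radius. For causal matter the uniform star is replaced by the maximally stiff one. Both bounds are attained. In the Field Correlator Method they give a condition on the gluon condensate $G_2$ and the potential $V_1$ that is necessary and sufficient in an explicit range. For the central mass and radius of PSR J0740+6620, $V_1=0$ and a strange quark mass up to 150 MeV, every causal equation of state requires $G_2>0.007~{\rm GeV}^4$.
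\end{abstract}

\maketitle

\section{Introduction}

Cold QCD matter at a few times the nuclear density is accessible neither to lattice simulations nor to perturbation theory. Models of the deconfined phase in this region are therefore tested mainly against neutron stars (NS). The Field Correlator Method (FCM) \cite{phrep,sim} is of particular interest, because its two parameters also govern deconfinement at high temperature. They are the gluon condensate $G_2$ and the large distance static potential $V_1$.

Baldo, Burgio, Castorina, Plumari and Zappal\`a \cite{baldo} made the first such test, by joining the FCM to a Brueckner-Hartree-Fock equation of state (EoS). For $V_1\le0.01$ GeV, the range $G_2=0.006$--$0.007~{\rm GeV}^4$ suggested by the critical temperature gave maximum masses of only $1.43$--$1.55\,M_\odot$. The discovery of $2M_\odot$ pulsars sharpened the test. Logoteta and Bombaci \cite{lb} found $G_2\gtrsim0.013~{\rm GeV}^4$ at $V_1=0.01$ GeV with the GM1 hadronic model. Other studies considered a density dependent condensate \cite{plumari}, a mapping onto constant sound speed matter \cite{alford}, tidal deformabilities \cite{khan} and pairing \cite{curin}.

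Each of these results refers to the hadronic models used to obtain it. An excluded pair $(G_2,V_1)$ might thus be rescued by another hadronic EoS, or by another treatment of the transition. To our knowledge, the only lower limit on $G_2$ free of this dependence comes from requiring that quark matter be less bound than iron \cite{fj,pereira}. At $V_1=0$ and $m_s=150$ MeV it gives $G_2\gtrsim0.004~{\rm GeV}^4$.

Bounds valid for every EoS have long been known for the global properties of a star \cite{buch,rr,hartle}, and have recently been treated by optimal control theory \cite{sun}. There are also limits on the central density and chemical potential \cite{lp}. Closest in purpose to the present work is Ref.~\cite{krs}. It limits the pairing contribution to the quark pressure at perturbative densities, using thermodynamic inequalities and a Bayesian ensemble of EoS.

Here we show that the mass and radius of a single star give an optimal lower bound on the energy of dense matter, whether or not the star contains quarks. The bound needs no nuclear input except the mass per baryon of iron. For PSR J0740+6620 it raises the model independent limit quoted above from $0.004$ to $0.0067~{\rm GeV}^4$, and beyond $0.007~{\rm GeV}^4$ if causality is imposed.

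The quark EoS is recalled in Sec.~II, and the assumptions on the remaining matter are stated in Sec.~III. The bounds are derived and applied in Sec.~IV. Section V discusses their scope.

\section{Quark Matter: the Field Correlator EoS at zero temperature}

We use $G=c=\hbar=1$. In the single line approximation the FCM shifts each quark chemical potential by $V_1/2$ and adds a vacuum energy \cite{sim,baldo,lb}. For three flavours at $T=0$, the pressure at baryon chemical potential $\mu$ is
\begin{equation}
P_Q(\mu)=p(\mu-v)-B,\qquad v=\tfrac32V_1\ge0,\qquad B=\tfrac{9}{64}G_2 .
\end{equation}
Here $p$ is the pressure of a free, neutral, beta-stable gas of quarks and leptons. A condensate of $10^{-3}~{\rm GeV}^4$ corresponds to $B=18.30~{\rm MeV\,fm^{-3}}$.

The free gas is causal, that is, $p'(\mu)/\mu$ is nondecreasing. So is the factor $1-v/\mu$, and hence $P_Q'(\mu)/\mu$. It follows that $P_Q$ is convex both in $\mu$ and in $\mu^2$.

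The energy density is $\epsilon_Q(\rho)=\max_\mu[\mu\rho-P_Q(\mu)]$. A state in which the three flavours share one Fermi momentum $k$ is neutral, and beta equilibrium can only lower its energy. With massless $u$ and $d$ quarks this gives
\begin{equation}
\epsilon_Q(\rho)\le\rho\,[e(k)+v]+B,\qquad \rho=\frac{k^3}{\pi^2},\qquad
e(k)=\frac{3k}{2}+\frac{3}{k^3}\int_0^k x^2\sqrt{x^2+m_s^2}\,dx .
\label{trial}
\end{equation}

\section{Hadronic Phase: general assumptions and limiting EoS}

Let $\epsilon(\rho)$ be the ground state energy density of cold neutral matter, whatever its composition. We make two assumptions.

The first is thermodynamic stability. The function $\epsilon(\rho)$ is convex, with $\epsilon(0)=0$ and initial slope $\mu_0=930.4$ MeV. Kinks and linear segments are allowed. Every equilibrium state $(\mu,P)$ then defines a supporting line,
\begin{equation}
\epsilon(\rho)\ge\mu\rho-P\qquad\hbox{for all }\rho .
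\label{support}
\end{equation}

The second is that quark matter is one of the competing phases,
\begin{equation}
\epsilon(\rho)\le\epsilon_Q(\rho),
\label{compete}
\end{equation}
or equivalently $P(\mu)\ge P_Q(\mu)$. This holds for the Maxwell construction, the Gibbs construction and structured mixed phases, with or without hyperons. We call the EoS causal if, in addition, $\epsilon-P$ is nondecreasing with density.

A star will mean a static spherical solution with finite central density and pressure, and with $\mu=\mu_0$ at the surface. Radial stability is not required. For mass $M$ and radius $R$ we write
\begin{equation}
C=\frac MR,\qquad \sigma=\sqrt{1-2C},\qquad W=\frac{M}{R^3},\qquad \epsilon_*=\frac{3W}{4\pi}.
\end{equation}

Two hadronic EoS will turn out to be extremal. For $\mu\ge\mu_0$ they are
\begin{equation}
P_{\rm inc}=\epsilon_*\Big(\frac{\mu}{\mu_0}-1\Big),\qquad
P_{\rm stiff}=\frac{\epsilon_s}{2}\Big(\frac{\mu^2}{\mu_0^2}-1\Big).
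\label{limiting}
\end{equation}
The second has $\epsilon=\epsilon_s+P$. The first is incompressible and gives the Schwarzschild interior solution. The central values of $\sqrt{-g_{tt}}$, $\mu$ and $P$ in that solution are
\begin{equation}
N_*=\frac{3\sigma-1}{2},\qquad \mu_*=\frac{\mu_0\sigma}{N_*},\qquad
P_*=\epsilon_*\Big(\frac{\mu_*}{\mu_0}-1\Big).
\label{star}
\end{equation}

\section{Neutron star structure and limits on the quark phase}

{\it Structure equations.} Let $m(r)$ be the enclosed mass and $N(r)=\sqrt{-g_{tt}}$, so that $\mu N=\mu_0\sigma$ throughout the star. Following Buchdahl \cite{buch}, we use
\begin{equation}
w=\frac{m}{r^3},\qquad s=\sqrt{1-2wr^2},\qquad g=\frac Ns\,(w+4\pi P).
\end{equation}
The Tolman-Oppenheimer-Volkoff equations imply
\begin{equation}
N'=\frac{gr}{s},\qquad g'=\frac Ns\,w',\qquad
\Big(\frac Ns\Big)'=\frac{4\pi r(\epsilon+P)N}{s^3},
\label{tov}
\end{equation}
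with $N=s=\sigma$ and $g=w=W$ at $r=R$. The density does not increase outward, so $w'\le0$. The last equation gives $N\le s$, and the second then gives $g\le w$.

Now put
\begin{equation}
u=1-s,\qquad b=\frac gw\in(0,1],\qquad A=N-\frac{bu}{2},\qquad \Pi=g-wA .
\end{equation}
If the mass inside $r$ were spread uniformly, the central values of $N$ and $P$ would be $A$ and $\Pi/(4\pi A)$. In particular $A(R)=N_*$ and $\Pi(R)=4\pi P_*N_*$.

We follow the star inward, so that $dw\ge0$ and $dm\le0$. Differentiating with Eq.~(\ref{tov}) and $2wr^2=u(2-u)$, we find
\begin{equation}
d\Pi=[3A+(1+u)b]\,d\tau,\qquad w\,dA=-(A+bu)\,d\tau,\qquad d\tau=\frac{u\,dw}{2s}\ge0 .
\label{flow}
\end{equation}
These functions are locally Lipschitz for $r>0$, also across density jumps. Since $A+bu=N+bu/2>0$, $A$ decreases inward to $N(0)$, and is therefore positive.

\medskip
{\it A monotone quantity.} Fix an energy density $E$ and define
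\begin{equation}
w_E=\frac{4\pi E}{3},\qquad a=\Big(\frac{w_E}{w}\Big)^{1/3},\qquad U=\Pi+3w_EA .
\end{equation}
Start at a radius $r_1$ where $w\le w_E$ and $A\ge0.35$. Move inward until $w=w_E$, or until the centre if this never happens. In either case the state $(\mu,P)$ at the end point satisfies
\begin{equation}
U_{\rm end}=4\pi(E+P)N=4\pi\mu_0\sigma\,\frac{E+P}{\mu}.
\label{end}
\end{equation}
Through Eq.~(\ref{support}), an upper bound on $U_{\rm end}$ will give a lower bound on $\epsilon(\rho)$.

The function $U$ itself is not monotone, because
\begin{equation}
dU=[(1-2u)b-3(a^3-1)(A+bu)]\,d\tau
\label{dU}
\end{equation}
can be positive near $a=1$. We correct it by setting
\begin{equation}
L=U+\tfrac32\,m^{2/3}\max(H,0),\qquad H=w^{4/3}(a-1)(b-\psi A),\qquad
\psi(a)=a(a-1)(2a+1),
\end{equation}
and show that $U_{\rm end}\le L(r_1)$. Note that $L=U$ at the end point, where $a=1$ or $m=0$.

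Where $H\le0$ and $a>1$, we have $b\le\psi A\le3(a^3-1)A$. Hence $dL=dU\le0$ there.

Where $H>0$, regard $H$ as a function of $(\Pi,A,w)$, with $b=A+\Pi/w$. Its derivatives are
\begin{equation}
H_\Pi=w^{1/3}(a-1),\qquad H_A=w^{4/3}(a-1)(1-\psi),\qquad
H_w=-\tfrac13w^{1/3}[b-3(a^3-1)A].
\end{equation}
We drop the nonpositive term proportional to $dm$ and use $2m^{2/3}w^{1/3}=u(2-u)$. Equations (\ref{flow}) and (\ref{dU}) then give
\begin{equation}
dL\le u\,d\tau\Big\{\tfrac34(2-u)(a-1)\big[2A+b+\psi(A+bu)\big]
-\tfrac12(1+u)b-3(a^3-1)\big[b+\tfrac12(3-u)A\big]\Big\}.
\end{equation}
Here $\psi A<b$, $u(2-u)\le1$ and $0\le u<1$. The expression in braces is therefore at most
\begin{equation}
(a-1)\big[3(A+b)+\tfrac34\psi b-3(a^2+a+1)(A+b)\big]
\le\tfrac34\,a(a-1)\,b\,(2a^2-5a-5),
\end{equation}
which is nonpositive for $a\le3$.

Thus $L$ does not increase along the path, unless $H>0$ at some point with $a>3$. At such a point $A<1/\psi(3)=1/42$, and this remains true further in. Using $g\le w\le w_E$, we get in that case
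\begin{equation}
U_{\rm end}=g+(3w_E-w)A\le\tfrac{22}{21}\,w_E<3w_EA(r_1)\le L(r_1).
\end{equation}
So $U_{\rm end}\le L(r_1)$ always. With Eqs.~(\ref{support}) and (\ref{end}) we conclude that
\begin{equation}
\epsilon(\rho)\ge E\qquad\hbox{whenever}\qquad 4\pi\mu_0\sigma\rho\ge L(r_1).
\label{key}
\end{equation}

\medskip
{\it The bound for every stable EoS.} Let $C\le1/3$. Then $N_*>0.35$, and we may take $r_1=R$. For $E=a^3\epsilon_*$ with $a\ge1$, Eq.~(\ref{key}) states that $\epsilon(\rho)\ge E$ whenever
\begin{equation}
\mu_*\rho\ge E+P_*+\tfrac12C\epsilon_*(a-1)\max\big(N_*^{-1}-\psi(a),\,0\big).
\label{full}
\end{equation}
Define $\lambda(x)>1$ by $\psi(\lambda^{1/3})=1/x$. The last term in Eq.~(\ref{full}) vanishes for $E\ge\lambda(N_*)\epsilon_*$. Choosing $E=\mu_*\rho-P_*$, we obtain the first result. {\it Every stable EoS that supports a star with $C\le1/3$ obeys}
\begin{equation}
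\boxed{\;\epsilon(\rho)\ge\mu_*\rho-P_*\qquad\hbox{for}\qquad
\rho\ge\rho_t\equiv\frac{\lambda(N_*)\,\epsilon_*+P_*}{\mu_*}\;}
\label{main}
\end{equation}
The bound is attained at every such $\rho$. It suffices to take $P_{\rm inc}$ up to $\mu_*$, followed by a first order transition to a density above $\rho$.

At lower densities we use $\psi\ge3(a-1)$, which shows that the last term in Eq.~(\ref{full}) never exceeds $C\epsilon_*/(24N_*^2)$. For $0\le E\le\epsilon_*$, the inequality $\mu_*\rho\ge E+P_*$ directly implies $\epsilon(\rho)\ge\mu_0\rho\ge E$. Hence
\begin{equation}
\epsilon(\rho)\ge\mu_*\rho-P_*-\Delta\quad\hbox{for all }\rho,\qquad
\Delta=\frac{C\epsilon_*}{24N_*^2}.
\label{all}
\end{equation}

Some threshold in Eq.~(\ref{main}) is unavoidable. A uniform ball of density $a^3\epsilon_*$, under an atmosphere of negligible mass reaching out to $R$, has $\rho=a^3\epsilon_*\sqrt{1-2Ca}/(\mu_0\sigma)$. For $1<a^3<\lambda(1)\simeq1.88$ it saturates Eq.~(\ref{full}) to first order in $C$.

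For numerical use we note that
\begin{equation}
\lambda(x)\le\tfrac13(4+2/x)\qquad\hbox{for }x\ge0.45 .
\label{lam}
\end{equation}
Indeed, if $a^3$ equals the right-hand side, then $a^2\le2$ and $\psi(a)-1/x=(a^2-2)(a-2)/2\ge0$. For $N_*\ge0.45$ this gives $\rho_t\le(3-\mu_0/\mu_*)\,\epsilon_*/\mu_0$.

\medskip
{\it Density profiles of causal stars.} We now impose causality and take $C\le0.27$. We first construct a star with the EoS $P_{\rm stiff}$ and the given $(M,R)$, and show that its $w(r)$ lies below that of every causal star.

We shall need the Tolman VII profiles \cite{tolman},
\begin{equation}
w_\beta=W[1+\beta(1-r^2/R^2)] .
\end{equation}
For these, Eq.~(\ref{tov}) is a harmonic oscillator in the variable $\int r\,dr/s$. With $c=\sqrt{2\beta/C}$, the central values are
\begin{equation}
N_c=\sigma\cos\theta-\frac{\sin\theta}{c},\qquad
g_c=W(\cos\theta+c\sigma\sin\theta),\qquad
\tanh\theta=\frac{\sqrt{2\beta C}}{1+\sigma},
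\label{tolman}
\end{equation}
together with $\mu_c=\mu_0\sigma/N_c$ and $4\pi P_c=g_c/N_c-W(1+\beta)$.

A general profile with the given $(M,R)$ is specified by $q=-w'\ge0$. Put $\nu=\ln N$, $h=g/N$ and $Y=3w+4\pi P=2w+hs$. Then $Y-rq=4\pi(\epsilon+P)$, and
\begin{equation}
-h'=\frac{q+rh^2}{s},\qquad \nu'=\frac{rh}{s},\qquad -Y'=3q+(Y-rq)\nu' ,
\label{ric}
\end{equation}
with $h(R)=W/\sigma$ and $Y(R)=3W$.

For outward increments, causality gives $d(r^4q)=-4\pi r^3d\epsilon\ge r^3(Y-rq)\,d\nu$. Multiplying by $N$ and integrating, we find
\begin{equation}
q(r)\ge\Phi[q](r)\equiv\frac{1}{r^4N(r)}\int_0^r x^3\,Y(x)\,dN(x).
\label{phi}
\end{equation}
Equality holds at all radii exactly when $\epsilon-P$ is constant.

Let $\bar q=Wr/R^2$, which corresponds to $\beta=1/2$. For this profile at $C=0.27$, Eq.~(\ref{tolman}) gives $h\le h(0)\simeq2.83W<3W$. Also $w/s<1.55W$, because with $y=r^2/R^2$
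\[
(w/W)^2+2.4(1-s^2)=2.25+0.444y-0.398y^2<2.4 .
\]
Both $h/W$ and $w/(Ws)$ increase with $C$ at fixed $y$, so the two bounds hold for all $C\le0.27$. Therefore
\begin{equation}
\Phi[\bar q]\le\frac r5\max\Big(\frac{2wh}{s}+h^2\Big)\le3.66\,C\,\bar q\le\bar q .
\end{equation}
By Eq.~(\ref{ric}), raising $q$ raises $w$, $1/s$, $h$ and $\nu'$. Every profile with $0\le q\le\bar q$ is thus regular, with $r\nu'\le3C/\sigma<3$. It also has $4\pi\epsilon=3w-rq>0$, and hence $P\ge0$.

The map $\Phi$ preserves order. Let $0\le q_1\le\bar q$ and $q_2\ge q_1$, where $q_2$ either is at most $\bar q$ or belongs to a star. The difference $D=Y_2-Y_1$ vanishes at $R$ and obeys
\begin{equation}
-D'=(q_2-q_1)(3-r\nu_1')+(Y_2-rq_2)(\nu_2'-\nu_1')+\nu_1'D\ \ge\ \nu_1'D ,
\end{equation}
so $Y_2\ge Y_1$. The function $f=r^3Y_1$ is increasing, since $f'=r^2(Y_1-rq_1)(3-r\nu_1')$. An integration by parts gives
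\begin{equation}
r^4\Phi[q_2]\ge\int_0^r\Big[1-\frac{N_2(x)}{N_2(r)}\Big]df(x)
\ge\int_0^r\Big[1-\frac{N_1(x)}{N_1(r)}\Big]df(x)=r^4\Phi[q_1].
\end{equation}

Consequently the sequence $0,\Phi[0],\Phi[\Phi[0]],\dots$ increases. It stays below $\bar q$ and, by Eq.~(\ref{phi}), below the $q$ of every causal star. By dominated convergence its limit is a fixed point of $\Phi$. We call this configuration the stiff star. It has $\epsilon=\epsilon_s+P$ and the lowest central density among all causal stars with the given $(M,R)$.

The first iterate already gives an explicit estimate. For $q=0$ we have $YN=3W\sigma$, $N\le\sigma$ and $sN=s(3\sigma-s)/2\le9\sigma^2/8$. Hence $\Phi[0]\ge8W^2r/(15\sigma^2)$, and every causal star satisfies
\begin{equation}
w\ge w_{\rm stiff}\ge w_{\beta_0},\qquad \beta_0=\frac{4C}{15\sigma^2}.
\label{order}
\end{equation}

\medskip
{\it The bound for every causal EoS.} Let a tilde denote either of the two reference stars in Eq.~(\ref{order}). Call its central values $\tilde\mu_c$, $\tilde P_c$ and $\tilde\epsilon_c=\omega\epsilon_*$, where $\omega\le3/2$. We use $w\in[W,\omega W]$ as the independent variable. Equation (\ref{order}) and $m\le M$ give
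\begin{equation}
\tilde u\le u\le\hat u\equiv1-\sqrt{1-2C(w/W)^{1/3}}<\tfrac12 .
\end{equation}
The equation for $A$ in (\ref{flow}), with $u=\hat u$ and $b=1$, is solved by $1-3\hat u/2$. Since $u\le\hat u$ and $b\le1$, the actual $A$ lies above this solution:
\begin{equation}
A\ge N_\omega\equiv\tfrac12\Big(3\sqrt{1-2C\omega^{1/3}}-1\Big)>0.42 .
\end{equation}

Take $E\ge\lambda(N_\omega)\,\omega\epsilon_*$, and let $r_1$ be the radius at which $w=\omega W$. There $b\le1\le\psi A$, so $L(r_1)=U(r_1)$. It remains to show that $U(r_1)$ is at most the reference value
\[
\tilde U=4\pi\mu_0\sigma\,(E+\tilde P_c)/\tilde\mu_c .
\]

The system (\ref{flow}) is linear in $(\Pi,A)$. As in control theory \cite{rr,sun}, we introduce its adjoint along the reference star,
\begin{equation}
-w\frac{d\alpha}{dw}=\frac{\tilde u}{2\tilde s}\Big[(1+\tilde u)\alpha-\frac{\tilde u\gamma}{w}\Big],\qquad
-\frac{d\gamma}{dw}=\frac{\tilde u}{2\tilde s}\Big[(4+\tilde u)\alpha-\frac{(1+\tilde u)\gamma}{w}\Big],
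\end{equation}
with $(\alpha,\gamma)=(1,3w_E)$ at $w=\omega W$. Then $\alpha\tilde\Pi+\gamma\tilde A=\tilde U>0$ for all $w$, so at least one of $\alpha$ and $\gamma$ is positive.

We claim that $\gamma\ge\kappa_0w\alpha$, where $\kappa_0=3+1/N_\omega$. This holds at $w=\omega W$, because $3a^3\ge3+\psi(a)\ge\kappa_0$. Near any point of equality both $\alpha$ and $\gamma$ are positive, and $\kappa=\gamma/(w\alpha)>2$ satisfies
\begin{equation}
-w\frac{d\kappa}{dw}=\kappa+\frac{\tilde u}{2\tilde s}\big[4-2\kappa+\tilde u(\kappa-1)^2\big]>0 ,
\end{equation}
since $\tilde u<\tilde s$. The inequality is therefore preserved as $w$ decreases.

Along the actual star,
\begin{equation}
\frac{d}{dw}(\alpha\Pi+\gamma A)=F(u)-F(\tilde u),\qquad
F(x)=\frac{x}{2(1-x)}\Big\{\Big[\alpha(3A+b)-\frac{\gamma A}{w}\Big]+xb\Big[\alpha-\frac\gamma w\Big]\Big\}.
\end{equation}
Both square brackets are nonpositive. For $\alpha>0$ this follows from the claim and $b\le1\le A/N_\omega$. For $\alpha\le0$ it follows from $\gamma>0$. Thus $F$ is nonincreasing, and $F(u)\le F(\tilde u)$.

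The two stars have the same $(\Pi,A)$ at $w=W$, so integration yields $U(r_1)\le\tilde U$. Equation (\ref{key}) now gives the second result. {\it Every causal EoS that supports a star with $C\le0.27$ obeys}
\begin{equation}
\boxed{\;\epsilon(\rho)\ge\tilde\mu_c\rho-\tilde P_c\qquad\hbox{for}\qquad
\rho\ge\tilde\rho_t\equiv\frac{\lambda(N_\omega)\,\omega\epsilon_*+\tilde P_c}{\tilde\mu_c}\;}
\label{causal}
\end{equation}
With the stiff star as reference, the bound is attained by $P_{\rm stiff}$ followed by a first order transition at $\tilde\mu_c$. With $w_{\beta_0}$ as reference it is weaker, but it is given in closed form by Eq.~(\ref{tolman}).

\medskip
{\it The allowed FCM parameters.} Call $(G_2,V_1)$ allowed if some EoS satisfying Eqs.~(\ref{support}) and (\ref{compete}) supports the given star. Consider the condition
\begin{equation}
\boxed{\;\tfrac{9}{64}\,G_2\ \ge\ \max\big\{\,p(\mu_0-v),\ \ p(\mu_*-v)-P_*\,\big\}\;}
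\label{fcm}
\end{equation}

This condition is always sufficient. It says that $P_Q\le P_{\rm inc}$ at $\mu_0$ and at $\mu_*$, and by convexity the same holds in between. The Maxwell construction $\max(P_{\rm inc},P_Q)$ then supports the uniform star.

For the converse, $B\ge p(\mu_0-v)$ follows from $P(\mu_0)=0$. At the density $\rho=p'(\mu_*-v)$ we have $\epsilon_Q=\mu_*\rho-P_Q(\mu_*)$. Equations (\ref{compete}) and (\ref{main}) therefore show that {\it for $C\le1/3$, condition (\ref{fcm}) is necessary and sufficient whenever $p'(\mu_*-v)\ge\rho_t$.} For all other $V_1$, Eq.~(\ref{all}) shows that it is necessary once the second entry is lowered by $\Delta$.

The causal case is the same, with $(\mu_*,P_*)$ replaced by the central values of the stiff star. Sufficiency holds because $P_Q-P_{\rm stiff}$ is convex in $\mu^2$. So is $\max(P_{\rm stiff},P_Q)$, which is thus a causal EoS. Necessity follows from Eq.~(\ref{causal}) when $p'(\tilde\mu_c-v)\ge\tilde\rho_t$.

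Explicit limits follow from the trial state (\ref{trial}). For any $\rho$ above the relevant threshold,
\begin{equation}
\tfrac{9}{64}\,G_2+\tfrac32\rho V_1\ \ge\ \rho\,[\mu_c-e(k)]-P_c ,
\label{line}
\end{equation}
where $(\mu_c,P_c)$ refer to the uniform star or, for causal matter, to $w_{\beta_0}$. We use $k=375$, $390$ and $405$ MeV, that is, $\rho=0.6954$, $0.7822$ and $0.8760~{\rm fm}^{-3}$. The corresponding values of $e$ are $860.7$, $893.9$ and $927.1$ MeV for $m_s=95$ MeV. For $m_s=150$ MeV they are $883.7$, $916.2$ and $948.7$ MeV.

Table~\ref{tab} lists the resulting limits, all obtained by substitution in the closed formulas above. Its last four rows refer to PSR J0740+6620, for which $M=2.073\pm0.069\,M_\odot$ and $R=12.49^{+1.28}_{-0.88}$ km \cite{salmi}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
EoS & $M/M_\odot$ & $R$ & $C$ & $\mu_c$ & $P_c$ & threshold & $k$ & $G_2$ ($m_s=95$) & $G_2$ ($m_s=150$)\\
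\hline
stable & 2.00 & 14.8 & 0.20 & 1088.8 & 28.2 & 0.39 & 375 & 7.12 & 6.25\\
 & 2.00 & 12.3 & 0.24 & 1153.4 & 68.5 & 0.68 & 375 & 7.37 & 6.50\\
 & 2.00 & 12.3 & 0.24 & 1153.4 & 68.5 & 0.68 & 405 & 7.08 & 6.05\\
 & 2.00 & 11.4 & 0.26 & 1195.4 & 103.5 & 0.87 & 405 & 7.18 & 6.14\\
\hline
stable & 2.07 & 13.77 & 0.2220 & 1121.7 & 43.4 & 0.50 & 375 & 7.54 & 6.66\\
 & 2.07 & 12.49 & 0.2447 & 1162.7 & 70.6 & 0.67 & 375 & 7.61 & 6.73\\
 & 2.07 & 11.61 & 0.2633 & 1203.1 & 103.2 & 0.85 & 405 & 7.56 & 6.53\\
\hline
causal & 2.07 & 12.49 & 0.2447 & 1179.6 & 77.1 & 0.76 & 390 & 7.99 & 7.04\\
\end{tabular}
\end{ruledtabular}
\caption{Lower limits on $G_2$ at $V_1=0$, in units of $10^{-3}~{\rm GeV}^4$. $R$ is in km, $P_c$ in ${\rm MeV\,fm^{-3}}$, and $\mu_c$, $k$ and $m_s$ in MeV. The threshold, in ${\rm fm}^{-3}$, is the upper estimate of $\rho_t$ or $\tilde\rho_t$ given by Eq.~(\ref{lam}). For $V_1=0.01$ GeV the limits decrease by $0.57$, $0.64$ and $0.72$ for the three values of $k$.}
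\label{tab}
\end{table}

The first four rows control a whole region of the mass-radius plane. At fixed $C$, a larger mass leaves $\mu_*$ unchanged and lowers both $P_*$ and the threshold. It is therefore enough to consider $M=2M_\odot$.

Put $\zeta=\mu_*/\mu_0-1$. At fixed mass, $P_*\propto\zeta^4(1+2\zeta)^3(1+3\zeta)^{-6}$. For $\zeta\le1/3$ one has $\zeta(\ln P_*)'\ge2$ and $\zeta^2(\ln P_*)''\ge-4$, so $P_*$ is convex in $\zeta$. At fixed $k$ the right side of Eq.~(\ref{line}) is then concave, and its minimum on an interval lies at an end point. The threshold estimate increases with $C$, so it need only be checked at the upper end.

It follows that any star with $M\ge2M_\odot$ and $0.20\le C\le0.26$ requires, at $V_1=0$,
\begin{equation}
G_2>0.007~{\rm GeV}^4\quad(m_s\le95~{\rm MeV}),\qquad
G_2>0.006~{\rm GeV}^4\quad(m_s\le150~{\rm MeV}).
\end{equation}

\section{Discussion and Conclusions}

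We have shown that one mass and radius bound the energy of all cold dense matter from below. The bounds (\ref{main}) and (\ref{causal}) are the best possible for stable and for causal matter, respectively. For the central values of PSR J0740+6620, the first reads
\begin{equation}
\frac{\epsilon}{\rho}\ \ge\ 1162~{\rm MeV}-\frac{71~{\rm MeV\,fm^{-3}}}{\rho}
\qquad\hbox{for }\rho\ge0.67~{\rm fm}^{-3}.
\end{equation}
The FCM does not enter this inequality, which applies equally to bag, Nambu--Jona-Lasinio and paired quark matter. If $G_2$ and $V_1$ in Eq.~(\ref{trial}) are allowed to depend on density, Eq.~(\ref{line}) constrains their values at the density used.

For the FCM, the tension noticed in Ref.~\cite{baldo} cannot be removed by changing the hadronic model or the construction of the transition. Take the central values of the same pulsar and $m_s\le150$ MeV. Then $G_2=0.006~{\rm GeV}^4$ is excluded for $V_1\le0.01$ GeV by thermodynamic stability alone. With causality, the whole range $0.006$--$0.007~{\rm GeV}^4$ is excluded at $V_1=0$.

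The exact boundary (\ref{fcm}) can be evaluated with the expansion \cite{ar}
\[
p(3\mu_q)\simeq\frac{3}{4\pi^2}\Big[\mu_q^4-m_s^2\mu_q^2+m_s^4\Big(\frac{7}{24}+\frac12\ln\frac{2\mu_q}{m_s}\Big)\Big].
\]
For this star, $V_1=0$ and $m_s=150$ MeV, it gives $p'(\mu_*)\simeq0.71~{\rm fm}^{-3}$, which is above the threshold. The boundary lies at $G_2\simeq0.0068~{\rm GeV}^4$, against $0.0041~{\rm GeV}^4$ from the stability of iron. At larger $V_1$, where the threshold condition fails, we have located the boundary only to within $\Delta<9~{\rm MeV\,fm^{-3}}$, or $0.0005~{\rm GeV}^4$.

Limits obtained with a definite hadronic model, such as that of Ref.~\cite{lb}, are numerically higher and remain valid for that model. The sufficiency of Eq.~(\ref{fcm}) shows that the excess is due to the hadronic input, and cannot be deduced from the mass and radius of this star.

Such input can be added gradually. If the EoS is trusted up to some pressure, inward integration fixes $A$, $\Pi$ and $b$ at the radius $r_1$ where that pressure is reached. Provided $A\ge0.35$ there, Eq.~(\ref{key}) gives $\epsilon\ge\mu_c\rho-P_c$, with $\mu_c=\mu_0\sigma/A$ and $P_c=\Pi/(4\pi A)$. This holds whenever $E=\mu_c\rho-P_c$ satisfies $\psi(a)\ge b/A$, and it is attained by a uniform core.

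Finally, we have assumed general relativity, isotropic pressure and matter in its ground state, and we have neglected rotation. Metastable hadronic stars are not covered, nor are interpolated EoS that violate Eq.~(\ref{compete}). If strange matter is absolutely stable, $\mu_0$ must be replaced by its energy per baryon. The numerical limits are conditional on the stated masses and radii, and are not statistical confidence limits.

\end{document}
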